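# A Freyd–Mitchell theorem for ideally exact and semi-abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a small category is ideally exact if and only if it is equivalent to a full subcategory, closed under finite limits and finite colimits, of a variety of loops with additional operations. Semi-abelian categories correspond to pointed varieties. The variety can be chosen to satisfy the same exactness laws as the given category. Likewise, every small regular Mal'tsev category embeds fully in a many-sorted Mal'tsev variety. Consequently, a diagram lemma about finite limits and regular epimorphisms holds in all semi-abelian categories if and only if it holds for loops. This is false with groups in place of loops.

## 1. Introduction

Semi-abelian categories [17] and their non-pointed counterpart, G. Janelidze's ideally exact categories [16], axiomatize the behaviour of groups, rings and similar algebras. It is natural to ask whether the axioms capture everything that these varieties have in common. For abelian categories and modules, the Freyd–Mitchell theorem answers the corresponding question. We prove its non-abelian analogue.

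### Terminology

Categories are locally small. A *cover* is a regular epimorphism, and *projective* means projective with respect to covers. A functor is *regular* if it preserves finite limits and covers. It is *exact* if it preserves finite limits and finite colimits. A regular category is *well-supported* if every arrow $A\to1$ is a cover.

A finitely complete category is *Mal'tsev* if every reflexive relation is an equivalence relation. It is *protomodular* if, for every $q\colon Y\to Q$ with a section $s$ and every arrow $X\to Q$, no proper subobject of $Y$ contains both $s$ and the projection $X\times_QY\to Y$ [6, Lemma 3.1.22]. Protomodular categories are Mal'tsev [6].

A category is *ideally exact* if it is Barr-exact and protomodular, has finite coproducts, and $0\to1$ is a cover. Such a category is well-supported, and it has finite colimits [16, Theorem 3.3]. *Semi-abelian* means pointed and ideally exact. *Homological* means pointed, regular and protomodular.

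Varieties are finitary, and one-sorted unless stated otherwise. A *quasigroup* is a set with a multiplication whose left and right translations are bijective, with the two divisions included as operations. A *loop* is a quasigroup with a unit. A *variety of Ω-loops* is a variety whose operations include those of a loop. The other operations are arbitrary.

### Previous results

* Every small abelian category has a faithful exact functor to abelian groups (Lubkin [18], Freyd, Heron), and a full exact embedding in a module category (Mitchell [19]).
* Every small regular category has a full regular embedding in a presheaf category (Barr [3, 4]). The target is not Mal'tsev.
* Jacqmin [13, Theorem 4.4] constructed an essentially algebraic regular Mal'tsev category $\mathbb M$, with infinitely many sorts and with partial operations. He proved that every small regular Mal'tsev category has a conservative regular functor to $\mathbb M^{\mathrm{Sub}(1)}$. In [14] he proved theorems of the same kind for protomodular categories and other classes.

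Jacqmin's theorems are the strongest that I know of in this setting. Their targets are not varieties, and they do not provide fullness or preservation of coproducts. Coproducts are needed to define internal actions and commutators.

### New results

**Theorem A.** *Let $\mathcal C$ be a small category.*

1. *$\mathcal C$ is ideally exact if and only if it has finite limits and finite colimits and admits a fully faithful exact functor to a variety of Ω-loops.*
2. *$\mathcal C$ is semi-abelian if and only if the same holds with a pointed variety of Ω-loops.*
3. *$\mathcal C$ is homological if and only if it is regular and admits a fully faithful regular functor to a pointed variety of Ω-loops.*

This has content even when $\mathcal C$ already consists of algebras. For example, the three-element Heyting algebra has a congruence with classes of sizes 1 and 2, which cannot happen in a loop.

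The variety can also inherit additional axioms from $\mathcal C$. Define a *law* to be a finite category $I$ together with an isomorphism-invariant property of $I$-diagrams in finitely complete and finitely cocomplete categories, such that the property is

* preserved by exact functors, and
* reflected by jointly conservative families of exact functors.

A category *satisfies* the law if all its $I$-diagrams have the property. A typical law says that some canonical arrow, built from the diagram by finite limits and colimits, is invertible or is a cover. Pointedness, additivity, congruence distributivity and algebraic coherence [11] of an ideally exact category are all expressible in this way.

**Theorem B.** *Let $\mathcal C$ be a small Barr-exact Mal'tsev category. There are a many-sorted variety $\mathcal V$ and a fully faithful regular functor $H\colon\mathcal C\to\mathcal V$ with the following properties.*

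1. *Every sort of $\mathcal V$ has a Mal'tsev term.*
2. *$H$ preserves all finite colimits that exist in $\mathcal C$, and its values are finitely presented algebras.*
3. *If $\mathcal C$ is well-supported, then $\mathcal V$ is one-sorted. If $\mathcal C$ is pointed, then so is $\mathcal V$.*
4. *If $\mathcal C$ is protomodular, then every sort has quasigroup operations. If $\mathcal C$ is also well-supported, then $\mathcal V$ is a variety of Ω-loops.*
5. *If $\mathcal C$ has finite colimits, then $\mathcal C$ and $\mathcal V$ satisfy the same laws.*

For abelian $\mathcal C$, the variety $\mathcal V$ is one-sorted and additive, hence a module category. So Theorem B contains the Freyd–Mitchell theorem. Section 6 derives the resulting transfer principles, and Section 7 shows that loops cannot be replaced by groups.

### Method

Like Mitchell, Barr and Jacqmin, we work in the pro-completion of $\mathcal C$. For a general regular category it need not have enough projectives [4]. However, the Carboni–Kelly–Pedicchio characterization of Barr-exact Mal'tsev categories is essentially dual to Barr's condition of *effective unions*, which he used to construct injectives [5]. Section 3 combines this observation with the small object argument. It produces projectives that cover every object of at most their own size with the same support.

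Section 4 contains the main new construction. It shows that protomodularity allows a partial Latin square to be completed naturally, by taking pullbacks.

## 2. The pro-completion

Throughout Sections 2–4, $\mathcal C$ is a small Barr-exact Mal'tsev category, and
$$\mathcal E=\mathrm{Lex}(\mathcal C,\mathbf{Set})^{\mathrm{op}}.$$
We regard $\mathcal C$ as a full subcategory of $\mathcal E$, so that $\mathcal E(X,A)=X(A)$ for $A\in\mathcal C$.

The category $\mathcal E^{\mathrm{op}}$ is locally finitely presentable, and its finitely presentable objects are those of $\mathcal C$. We use the following standard facts [1].

* $\mathcal E$ is complete and cocomplete, and cofiltered limits commute with finite colimits.
* The inclusion $\mathcal C\to\mathcal E$ preserves finite limits and all existing colimits.
* For cofiltered limits and $A\in\mathcal C$, we have $\mathcal E(\lim X_j,A)=\operatorname{colim}\mathcal E(X_j,A)$.
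* Every $X$ is the limit of the canonical cofiltered diagram $(X\downarrow\mathcal C)\to\mathcal C$.

We also use the following result.

**Theorem (Carboni–Kelly–Pedicchio [9, Theorem 5.7]).** *A regular category is Barr-exact and Mal'tsev if and only if any two covers $Y\leftarrow X\to Z$ have a pushout $Q$ and the comparison $X\to Y\times_QZ$ is a cover.*

The next two statements are known in substance [4, 7, 15]. We prove them in the form we need.

**Lemma 2.1.** *In a locally finitely presentable category $\mathcal L$, every diagram indexed by a finite category $I$ is a filtered colimit of $I$-diagrams of finitely presentable objects. In particular, every $I$-diagram in $\mathcal E$ is a cofiltered limit of $I$-diagrams in $\mathcal C$.*

*Proof.* For $i\in I$ and finitely presentable $B$, consider the diagram $k\mapsto\coprod_{I(i,k)}B$. It is finitely presentable in $\mathcal L^I$ and has finitely presentable values. These diagrams form a strong generator. By [1, Theorem 1.11 and its proof], every object of $\mathcal L^I$ is a filtered colimit of objects in their closure under finite colimits. Those objects again have finitely presentable values. ∎

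**Proposition 2.2.**

1. *$\mathcal E$ is regular. Cofiltered limits of covers are covers, and images commute with cofiltered limits.*
2. *Every subobject in $\mathcal E$ of an object $A\in\mathcal C$ is the intersection of a downward directed set of subobjects of $A$ in $\mathcal C$.*
3. *If $Y\leftarrow X\to Z$ are covers in $\mathcal E$ with pushout $Q$, then $X\to Y\times_QZ$ is a cover. Hence $\mathcal E$ is Barr-exact and Mal'tsev.*
4. *If $\mathcal C$ is protomodular, then so is $\mathcal E$.*

*Proof.* (1) An arrow is a cover exactly when it is the coequalizer of its kernel pair. This condition is preserved by the inclusion of $\mathcal C$ and by cofiltered limits. Monomorphisms are preserved too.

Write an arrow of $\mathcal E$ as a cofiltered limit of arrows of $\mathcal C$. The limit of their image factorizations factors it as a cover followed by a monomorphism. Lemma 2.1, applied to cospans, shows that these factorizations are stable under pullback, since they are so in $\mathcal C$. The claim about images follows from the uniqueness of such factorizations.

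(2) Let $S\rightarrowtail A$ be a subobject, and write $S=\lim_{j\in J}S_j$ with $J$ cofiltered and $S_j\in\mathcal C$. The inclusion factors through some $S_{j_0}$. Replace $J$ by $J/j_0$. Then (1) gives $S=\lim\operatorname{Im}(S_j\to A)$.

(3) Write the span as a cofiltered limit of spans $Y_j\leftarrow X_j\to Z_j$ in $\mathcal C$. By (1), replacing $Y_j$ and $Z_j$ by the images of $X_j$ does not change the limit. The pushouts $Q_j$ then exist in $\mathcal C$, and the arrows $X_j\to Y_j\times_{Q_j}Z_j$ are covers. Their limit is $X\to Y\times_QZ$.

(4) Let $q\colon Y\to Q$ have a section $s$, and let $X\to Q$ be any arrow. We must show that
$$[s,\mathrm{pr}]\colon Q+(X\times_QY)\to Y$$
is a cover. Suppose first that the data lie in $\mathcal C$. By (2), the image is an intersection of subobjects of $Y$ in $\mathcal C$. Each of them contains $s$ and $\mathrm{pr}$, so each equals $Y$. In general the data form a diagram indexed by a finite category, and the claim follows from Lemma 2.1 and (1). ∎

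Fix an infinite cardinal $\kappa$ at least as large as the number of arrows of $\mathcal C$, and put $\lambda=2^\kappa$. Then $\lambda^\kappa=\lambda$ and $\operatorname{cf}\lambda>\kappa$. Define the *size* of $X\in\mathcal E$ by
$$|X|=\sum_{A\in\mathcal C}|\mathcal E(X,A)|.$$
Let $\mathcal E_\mu$ be the full subcategory of objects of size at most $\mu$. It is essentially small.

**Lemma 2.3.**

1. *For $\mu\ge\kappa$, the category $\mathcal E_\mu$ contains $\mathcal C$. It is closed under quotients, finite colimits, subobjects, and limits of diagrams with at most $\mu$ objects.*
2. *Up to isomorphism, $\mathcal E_\kappa$ has at most $\lambda$ arrows. If $X\in\mathcal E_\lambda$ and $B\in\mathcal E_\kappa$, then $|\mathcal E(X,B)|\le\lambda$.*
3. *If $B\in\mathcal E_\kappa$ and $(X_\alpha)_{\alpha<\lambda}$ is an inverse chain, then every arrow $\lim X_\alpha\to B$ factors through some $X_\alpha$.*

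*Proof.* (1) Objects of $\mathcal C$ have size at most $\kappa$. For $A\in\mathcal C$, the functor $\mathcal E(-,A)$ turns covers into injections, finite colimits into finite limits, and cofiltered limits into filtered colimits. This gives closure under quotients, finite colimits, and cofiltered limits with at most $\mu$ objects.

Each $X\in\mathcal E_\mu$ is a cofiltered limit $\lim A_j$ of at most $\mu$ objects of $\mathcal C$. The formula $\lim A_j\times\lim B_k=\lim(A_j\times B_k)$ gives closure under binary products. Products of at most $\mu$ factors are cofiltered limits of finite products.

A subobject $S$ of $X$ equals $\lim\operatorname{Im}(S\to A_j)$. Each of these images has size at most $\kappa$ by Proposition 2.2(2), so $S\in\mathcal E_\mu$. Finally, any limit is a subobject of a product.

(2) There are at most $2^\kappa$ functors on $\mathcal C$ whose values are subsets of $\kappa$. An arrow $X\to B$ is a natural transformation from the functor $B$ to the functor $X$, so there are at most $|X|^{|B|}\le\lambda^\kappa=\lambda$ of them.

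(3) The canonical diagram of $B$ has at most $\kappa$ arrows. Since $\operatorname{cf}\lambda>\kappa$, limits of this size commute in $\mathbf{Set}$ with colimits of $\lambda$-chains. Hence $\mathcal E(\lim X_\alpha,B)=\operatorname{colim}\mathcal E(X_\alpha,B)$. ∎

## 3. Universal projective objects

Call a cover *basic* if its domain and codomain lie in $\mathcal E_\kappa$. Call it *elementary* if it is a pullback of a basic cover.

A *tower* is an inverse chain $(X_\alpha)_{\alpha\le\lambda}$ in which each $X_{\alpha+1}\to X_\alpha$ is a cover, and $X_\gamma=\lim_{\alpha<\gamma}X_\alpha$ for every limit ordinal $\gamma$. All transition arrows of a tower are covers, by induction and Proposition 2.2(1).

**Lemma 3.1.** *Every cover $Y\to U$ with $Y\in\mathcal E_\lambda$ is the composite $Y_\lambda\to Y_0$ of a tower whose steps $Y_{\alpha+1}\to Y_\alpha$ are elementary.*

*Proof.* List all arrows from $Y$ to objects of $\mathcal C$ as $a_\alpha\colon Y\to A_\alpha$, for $\alpha<\lambda$, allowing repetitions. Put
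$$Y_\alpha=\operatorname{Im}\Big(Y\to U\times\prod_{\beta<\alpha}A_\beta\Big).$$
By Proposition 2.2(1) this is a tower, and $Y_0=U$.

For $A\in\mathcal C$, the map $\mathcal E(Y_\lambda,A)\to\mathcal E(Y,A)$ is injective because $Y\to Y_\lambda$ is a cover. It is surjective by construction. Hence $Y\cong Y_\lambda$.

Let $B_\alpha$ be the image of $a_\alpha$, and let $Q_\alpha$ be the pushout of the covers $Y_\alpha\leftarrow Y\to B_\alpha$. The cover $B_\alpha\to Q_\alpha$ is basic by Lemma 2.3(1). The object $Y_{\alpha+1}$ is the image of $Y\to Y_\alpha\times B_\alpha$. By Proposition 2.2(3), this image is $Y_\alpha\times_{Q_\alpha}B_\alpha$. ∎

Call a cover $t\colon X'\to X$ *saturating* if, for every elementary cover $e\colon Z\to X$, there is a **cover** $g\colon X'\to Z$ with $eg=t$. If $t$ is saturating and $w\colon X''\to X'$ is a cover, then $tw$ is saturating.

**Lemma 3.2.** *Every $X\in\mathcal E_\lambda$ has a saturating cover $X'\to X$ with $X'\in\mathcal E_\lambda$.*

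*Proof.* By Lemma 2.3, there are at most $\lambda$ elementary covers $Z_i\to X$ up to isomorphism over $X$. Their product $X'$ in $\mathcal E/X$ lies in $\mathcal E_\lambda$.

Any product in $\mathcal E/X$ of covers of $X$ is a cover of $X$, since it is a cofiltered limit of finite such products. Thus $X'\to X$ is a cover. Each projection $X'\to Z_i$ is a pullback of the product of the remaining factors, so it is a cover too. ∎

**Proposition 3.3.** *Let $(X_\alpha)_{\alpha\le\lambda}$ be a tower whose steps are saturating, and put $P=X_\lambda$.*

1. *For every cover $Y\to X_0$ with $Y\in\mathcal E_\lambda$, there is a cover $P\to Y$.*
2. *For every cover $Y\to Z$ with $Y\in\mathcal E_\lambda$, every arrow $P\to Z$ lifts to $Y$.*

*Proof.* (1) Decompose $Y\to X_0$ as in Lemma 3.1. We construct compatible covers $g_\alpha\colon X_\alpha\to Y_\alpha$, starting with the identity.

Given $g_\alpha$, the cover $X_\alpha\times_{Y_\alpha}Y_{\alpha+1}\to X_\alpha$ is elementary. So there is a cover $X_{\alpha+1}\to X_\alpha\times_{Y_\alpha}Y_{\alpha+1}$ over $X_\alpha$. Define $g_{\alpha+1}$ by composing it with the projection to $Y_{\alpha+1}$. That projection is a pullback of $g_\alpha$, so $g_{\alpha+1}$ is a cover.

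At limit ordinals, take limits and use Proposition 2.2(1). The required cover is $g_\lambda$.

(2) First let $A\to B$ be a basic cover. By Lemma 2.3(3), an arrow $P\to B$ factors through some $X_\alpha$. The step $X_{\alpha+1}\to X_\alpha$ factors through $X_\alpha\times_BA$, which gives a lift to $A$.

It follows that arrows from $P$ lift along elementary covers. For a general cover, lift step by step along the tower of Lemma 3.1, using the universal property of the limit at limit ordinals. ∎

## 4. Completing Latin squares

For the next two lemmas, let $\mathcal K$ be any regular protomodular category with binary coproducts. The first lemma is a standard consequence of protomodularity.

**Lemma 4.1.** *Let $q\colon Y\to Q$ and $X\to Q$ be arrows of $\mathcal K$, and let $m\colon S\to Y$ be a monomorphism. Suppose that $qm$ is a cover and that the projection $X\times_QY\to Y$ factors through $m$. Then $m$ is invertible.*

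*Proof.* The projection $S\times_QY\to S$ has the section $\langle1,m\rangle$, which factors through the subobject $S\times_QS$.

Pull this split epimorphism back along $X\times_QS\to S$. The resulting arrow $X\times_QS\times_QY\to S\times_QY$ also factors through $S\times_QS$, because its $Y$-component factors through $X\times_QY\to Y$.

Protomodularity gives $S\times_QS=S\times_QY$. So the projection $S\times_QY\to Y$ factors through $m$. This projection is a pullback of $qm$, hence a cover. Therefore $m$ is invertible. ∎

A *triad* consists of three arrows $x_1,x_2,x_3\colon X\to Q$ such that $[x_i,x_j]\colon X+X\to Q$ is a cover whenever $i\ne j$. A morphism of triads is a pair $u\colon X'\to X$, $q\colon Q'\to Q$ with $qx'_l=x_lu$ for $l=1,2,3$.

For each object $Y$, a triad gives a partial Latin square on the set $\mathcal K(X,Y)$. Indeed, among the triples $(gx_1,gx_2,gx_3)$ with $g\colon Q\to Y$, any two coordinates determine the third. The next lemma enlarges the set of symbols so that all the old pairs in positions $i,j$ occur.

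**Lemma 4.2.** *Let $x_1,x_2,x_3\colon X\to Q$ be a triad, and let $\{i,j,k\}=\{1,2,3\}$. Put $Q'=X+X$ and $q=[x_i,x_j]$, and form the pullback*
$$\begin{array}{ccc}
X'&\xrightarrow{\ x'_k\ }&Q'\\
{\scriptstyle u}\big\downarrow&&\big\downarrow{\scriptstyle q}\\
X&\xrightarrow{\ x_k\ }&Q.
\end{array}$$
*Set $x'_i=\iota_1u$ and $x'_j=\iota_2u$. Then $u$ is a cover, $(x'_1,x'_2,x'_3)$ is a triad, and $(u,q)$ is a morphism of triads.*

*Proof.* The arrow $u$ is a pullback of the cover $q$. The equations $qx'_l=x_lu$ hold by construction. The arrow $[x'_i,x'_j]=u+u$ is a coproduct of covers, hence a cover.

Let $m\colon S\to Q'$ be the image of $[x'_i,x'_k]$. The composite
$$q[x'_i,x'_k]=[x_i,x_k](u+u)$$
is a cover, so $qm$ is a cover. The pullback projection $x'_k$ factors through $m$. By Lemma 4.1, $m$ is invertible. The same argument applies to $[x'_j,x'_k]$. ∎

Note also that precomposing all three arrows of a triad with a cover gives a triad.

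**Proposition 4.3.** *Suppose that $\mathcal C$ is protomodular, and let $U\in\mathcal E_\lambda$. There is a tower in $\mathcal E_\lambda$ with saturating steps and $X_0=U$ whose limit $P=X_\lambda$ has the following property. There are arrows $x_1,x_2,x_3\colon P\to Q$ such that*
$$[x_i,x_j]\colon P+P\to Q\quad\text{is invertible for all } i<j.$$

*Proof.* Assign to each $\alpha<\lambda$ one of the pairs $(1,2)$, $(1,3)$, $(2,3)$, so that each pair occurs cofinally. We construct an inverse chain of triads $x_l^\alpha\colon X_\alpha\to Q_\alpha$ in $\mathcal E_\lambda$. Start with three copies of the identity of $U$.

Suppose that stage $\alpha$ has been constructed, and let $(i,j)$ be its assigned pair. By Proposition 2.2(4), Lemma 4.2 applies. It gives a cover $X'\to X_\alpha$ and a triad $x'_l\colon X'\to X_\alpha+X_\alpha$. Choose a saturating cover $X''\to X_\alpha$ by Lemma 3.2. Put
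$$X_{\alpha+1}=X'\times_{X_\alpha}X'',\qquad Q_{\alpha+1}=X_\alpha+X_\alpha,$$
and let $x_l^{\alpha+1}$ be $x'_l$ precomposed with the cover $X_{\alpha+1}\to X'$. The step $X_{\alpha+1}\to X_\alpha$ is saturating, because $X_{\alpha+1}\to X''$ is a cover.

At limit ordinals, take limits. The result is a triad, since cofiltered limits preserve covers and commute with binary coproducts. All objects stay in $\mathcal E_\lambda$ by Lemma 2.3(1).

Put $Q=Q_\lambda$ and $x_l=x_l^\lambda$. Let $\pi_\alpha\colon P\to X_\alpha$ and $\rho_\alpha\colon Q\to Q_\alpha$ be the projections. If the pair $(i,j)$ is assigned to $\alpha$, then
$$\rho_{\alpha+1}[x_i,x_j]=\pi_\alpha+\pi_\alpha .$$
These $\alpha$ are cofinal, and $P+P=\lim(X_\alpha+X_\alpha)$. So the arrows on the right are jointly monic, and $[x_i,x_j]$ is a monomorphism. It is also a cover, hence invertible. ∎

**Corollary 4.4.** *For this $P$, the sets $\mathcal E(P,Y)$ are quasigroups, naturally in $Y\in\mathcal E$. If there is an arrow $P\to0$, then they carry natural loop structures.*

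*Proof.* Consider the triples $(gx_1,gx_2,gx_3)$ with $g\colon Q\to Y$. By Proposition 4.3, any two coordinates can be prescribed arbitrarily, and they determine the third. These triples therefore form the graph of a quasigroup multiplication, which is natural in $Y$.

An arrow $P\to0$ gives a natural element $e\in\mathcal E(P,Y)$. Take the classical principal isotope
$$a\circ b=(a/e)\cdot(e\backslash b).$$
It is a natural quasigroup multiplication. Its unit is $e\cdot e$, because $(e\cdot e)/e=e=e\backslash(e\cdot e)$. ∎

By the Yoneda lemma, each of these natural $n$-ary operations is induced by an arrow from $P$ to the coproduct of $n$ copies of $P$.

## 5. The embedding

### Proof of Theorem B

Put $\mathcal D=\mathcal E_\lambda$. It contains $\mathcal C$ and is closed in $\mathcal E$ under finite limits and finite colimits. Hence it is Barr-exact and Mal'tsev.

Let $S$ be the collection of subobjects of $1$ in $\mathcal E$. They lie in $\mathcal E_\kappa$, so $S$ is a set. For each $U\in S$, use Lemmas 3.2 and 2.3(1) to choose a tower in $\mathcal D$ with saturating steps and $X_0=U$. If $\mathcal C$ is protomodular, choose the tower of Proposition 4.3. Let $P_U\in\mathcal D$ be its limit.

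By Proposition 3.3, each $P_U$ is projective in $\mathcal D$. Moreover, each $Y\in\mathcal D$ is covered by $P_U$, where $U$ is the image of $Y\to1$.

**The variety.** Let $\mathcal F$ be the category whose objects are finite lists $(U_1,\dots,U_n)$ in $S$, and whose arrows are the arrows of $\mathcal D$ between the corresponding coproducts $P_{U_1}+\dots+P_{U_n}$. We identify a list with its coproduct.

Then $\mathcal F^{\mathrm{op}}$ is an $S$-sorted algebraic theory. Let $\mathcal V$ be its variety of models, that is, of finite-product-preserving functors $\mathcal F^{\mathrm{op}}\to\mathbf{Set}$ [2]. The operations are the arrows $P_U\to P_{U_1}+\dots+P_{U_n}$. Define
$$H\colon\mathcal D\to\mathcal V,\qquad H(Y)=\mathcal D(-,Y)|_{\mathcal F}.$$
The elements of $H(Y)$ of sort $U$ are the arrows $P_U\to Y$.

The functor $H$ preserves finite limits. It preserves covers because the $P_U$ are projective. For $W\in\mathcal F$, the algebra $HW$ is representable, so it is the free algebra on the corresponding list of generators. Hence $H$ preserves finite coproducts of objects of $\mathcal F$, including the empty coproduct, and
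$$\mathcal V(HW,HY)\cong\mathcal D(W,Y)\qquad(W\in\mathcal F,\ Y\in\mathcal D).\tag{$*$}$$

**$H$ preserves reflexive coequalizers.** Let $Y_1\rightrightarrows Y_0$ be a reflexive pair with coequalizer $q$. Its image $R\rightarrowtail Y_0\times Y_0$ is a reflexive relation. Since $\mathcal D$ is Mal'tsev and Barr-exact, $R$ is the kernel pair of $q$.

Thus $Hq$ is a surjection with kernel pair $HR$, and $HY_1\to HR$ is surjective. So $Hq$ is the coequalizer of $HY_1\rightrightarrows HY_0$.

**$H$ is fully faithful.** This step follows Mitchell's argument. For $Y\in\mathcal D$, choose covers $W_0\to Y$ and $W\to W_0\times_YW_0$ with $W_0,W\in\mathcal F$. Putting $W_1=W+W_0$ gives a reflexive coequalizer
$$W_1\rightrightarrows W_0\to Y,$$
which $H$ preserves. By $(*)$, both $\mathcal D(Y,Z)$ and $\mathcal V(HY,HZ)$ are the equalizer of $\mathcal D(W_0,Z)\rightrightarrows\mathcal D(W_1,Z)$, compatibly with $H$.

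**$H$ is exact.** The coproduct of two such presentations, of $Y$ and $Y'$, is a presentation of $Y+Y'$. Since $H$ preserves reflexive coequalizers and finite coproducts in $\mathcal F$, it preserves the coproduct $Y+Y'$. All finite colimits are built from finite coproducts and reflexive coequalizers, so $H$ preserves them.

The presentations also show that each $HY$ is finitely presented. Conversely, a finitely presented algebra is a coequalizer of two arrows between finitely generated free algebras. As $H$ is full and exact, it lies in the essential image. Thus $H$ identifies $\mathcal D$ with the category of finitely presented $\mathcal V$-algebras.

Restricting $H$ to $\mathcal C$ gives a fully faithful regular functor with property (2).

**Property (1).** Fix $P=P_U$, and let $x,y\colon P\to P+P$ be the injections. Let $R$ be the image of
$$\langle[x,y,y],[x,x,y]\rangle\colon P+P+P\to(P+P)\times(P+P).$$
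The relation $R$ contains $(x,x)$ and $(y,y)$, so it is reflexive, and hence symmetric. It contains $(y,x)$, so it contains $(x,y)$.

By projectivity, $(x,y)\colon P\to R$ lifts to an arrow $p\colon P\to P+P+P$. As an operation, $p$ satisfies $p(x,y,y)=x$ and $p(x,x,y)=y$.

**Property (3).** If $\mathcal C$ is well-supported, then so is $\mathcal E$, by Proposition 2.2(1). Hence $S=\{1\}$. If $\mathcal C$ is pointed, then $H$ sends its zero object to an algebra that is both initial and terminal.

**Property (4).** Corollary 4.4 gives operations that satisfy the quasigroup identities in every $HY$. In particular they satisfy them in the finitely generated free algebras, and hence throughout $\mathcal V$.

In the well-supported case, $0\to1$ is a cover in $\mathcal D$. Projectivity gives an arrow $P_1\to0$, so Corollary 4.4 gives loop operations.

**Property (5).** The functor $\mathcal C\to\mathcal V$ is exact and conservative, so every law of $\mathcal V$ holds in $\mathcal C$.

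For the converse we use a simple form of the stability principle of Jacqmin and Z. Janelidze [15]. Suppose that $\mathcal C$ satisfies a law of shape $I$. Then every functor category $\mathcal C^J$ satisfies it, since the evaluations are exact and jointly conservative.

For cofiltered $J$, the functor $\lim\colon\mathcal C^J\to\mathcal E$ is exact. By Lemma 2.1, every $I$-diagram in $\mathcal E$ is, up to isomorphism, the image of an $I$-diagram under such a functor. So $\mathcal E$ satisfies the law. Its subcategory $\mathcal D$ then does too.

Finally, for filtered $J$, the functor $\operatorname{colim}\circ H\colon\mathcal D^J\to\mathcal V$ is exact. Since $H$ identifies $\mathcal D$ with the finitely presented algebras, Lemma 2.1 shows that every $I$-diagram in $\mathcal V$ comes from some $\mathcal D^J$. So $\mathcal V$ satisfies the law. ∎

### Regular categories

A small regular category $\mathcal C$ has a fully faithful regular embedding in an essentially small Barr-exact category $\mathcal C_{\mathrm{ex/reg}}$. The category $\mathcal C$ is closed under subobjects in it, and every object is covered by an object of $\mathcal C$ [10]. The completion inherits the following properties from $\mathcal C$.

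* *Mal'tsev.* Pull a reflexive relation back along a cover from $\mathcal C$. The result is an equivalence relation, and therefore so is the original relation.
* *Protomodular.* This is a theorem of Gran and Lack [12, Proposition 5.2].
* *Well-supported.* Every object receives an arrow from an object that covers $1$.
* *Pointed.* The zero object of $\mathcal C$ maps to every object. It does so uniquely, since it has no proper subobjects.

Applying Theorem B to the completion gives the following.

**Corollary 5.1.** *Every small regular Mal'tsev category has a fully faithful regular functor to a many-sorted variety with properties (1), (3) and (4) of Theorem B.*

### Proof of Theorem A

The embeddings are provided by Theorem B and Corollary 5.1.

Conversely, a variety of Ω-loops is Barr-exact and protomodular [8], and its initial algebra is non-empty. So it is ideally exact. These properties, and pointedness, pass to full subcategories closed under finite limits and finite colimits. This proves (1) and (2).

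For (3), a fully faithful functor that preserves finite limits reflects pointedness and protomodularity. ∎

## 6. Transfer principles

Let $\mathbf{Mal}$ be the variety of sets with one Mal'tsev operation, and let $\mathbf{Loop}$ be the variety of loops. The first part of the next result replaces the category $\mathbb M$ in Jacqmin's theorem by $\mathbf{Mal}$.

**Corollary 6.1.**

1. *Every small regular Mal'tsev category $\mathcal C$ has a conservative regular functor to $\mathbf{Mal}^{\mathrm{Sub}_{\mathcal C}(1)}$.*
2. *Every small well-supported regular protomodular category has a conservative regular functor to $\mathbf{Loop}$.*

*Proof.* For (2), compose the embedding of Corollary 5.1 with the forgetful functor.

For (1), keep only the sorts $U\in\mathrm{Sub}_{\mathcal C}(1)$ and their Mal'tsev operations. Suppose that the resulting regular functor inverts $f\colon A\to B$. There is a cover $P_U\to B$ with $U\in\mathrm{Sub}_{\mathcal C}(1)$, and it lifts along $f$. So $f$ is a cover. The same argument shows that the diagonal $A\to A\times_BA$ is a cover, so $f$ is also monic. ∎

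By a *diagram lemma* we mean an assertion that every diagram of a given finite shape satisfies a given Boolean combination of conditions of three kinds:

* two composites are equal;
* a finite cone is a limit;
* an arrow is a cover.

Monomorphisms, isomorphisms, images and composites of relations can all be expressed in this way. In pointed categories, so can kernels and exact sequences.

**Corollary 6.2.** *For a diagram lemma, validity in $\mathbf{Loop}$ is equivalent to each of the following: validity in all semi-abelian categories, validity in all homological categories, and validity in all ideally exact categories.*

*Proof.* The category $\mathbf{Loop}$ belongs to all three classes.

Conversely, a counterexample in any of these classes lies in a small full subcategory closed under finite limits and images. Apply Corollary 6.1(2) to that subcategory. A conservative regular functor preserves and reflects all three kinds of condition, so we obtain a counterexample in $\mathbf{Loop}$. ∎

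For statements that involve colimits or additional axioms, we use the full embedding.

**Corollary 6.3.** *Let $\Sigma$ be a set of laws. Let $\Phi$ be a property of diagrams of a fixed finite shape that is preserved and reflected by fully faithful exact functors. If $\Phi$ holds throughout every variety of Ω-loops satisfying $\Sigma$, then it holds throughout every ideally exact category satisfying $\Sigma$. The same is true for pointed varieties of Ω-loops and semi-abelian categories.*

*Proof.* A counterexample lies in a small full subcategory closed under finite limits and finite colimits. That subcategory is ideally exact and satisfies $\Sigma$. Theorem B carries the counterexample into a variety of the required kind that satisfies $\Sigma$. ∎

The property $\Phi$ may mention finite colimits, and it may quantify over arrows between objects of the diagram. It may also be another law. Thus every implication between laws that holds for semi-abelian varieties holds for all semi-abelian categories.

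When the category is itself a variety, the functor to loops exists without any smallness assumption.

**Proposition 6.4.** *Every protomodular variety $\mathcal W$ with a constant has a conservative regular functor $\mathcal W\to\mathbf{Loop}$.*

*Proof.* Let $X_0=Q_0$ be free on one generator, with the identity triad. Construct triads $x^n_l\colon X_n\to Q_n$ for $n<\omega$ by applying Lemma 4.2 to the three pairs in rotation. After each step, precompose with a cover by a free algebra. Put
$$F(A)=\operatorname{colim}_n\mathcal W(X_n,A),\qquad G(A)=\operatorname{colim}_n\mathcal W(Q_n,A).$$
The functor $F$ is regular, because the $X_n$ are projective.

Each pair $i<j$ gives a map $G(A)\to F(A)^2$. It is injective because every $[x^n_i,x^n_j]$ is a cover. For surjectivity, represent two elements of $F(A)$ by $a,b\colon X_n\to A$, at a stage $n$ where the pair $(i,j)$ is used. Then $[a,b]\colon Q_{n+1}\to A$ is a preimage.

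The constant gives an arrow $X_0\to0$. As in Corollary 4.4, $F(A)$ is therefore naturally a loop.

Suppose that $F(f)$ is bijective, where $f\colon A\to B$. The natural map $A=\mathcal W(X_0,A)\to F(A)$ is injective, so $f$ is injective. For each $b\colon X_0\to B$, some composite $X_n\to X_0\to B$ lifts along $f$. Since $X_n\to X_0$ is surjective, $b$ lies in the image of $f$. So $f$ is bijective. ∎

## 7. Groups do not suffice

**Proposition 7.1.** *The essentially small semi-abelian category of countable loops has no faithful finite-limit-preserving functor to the category of groups. Hence loops cannot be replaced by groups in Theorem A, Corollary 6.1(2) or Corollary 6.2.*

*Proof.* Groups satisfy the following classical diagram lemma.

> Let $p\colon X\to B$ have kernel $k$. If $\varphi,\psi\colon X\to X$ satisfy $p\varphi=p=p\psi$ and $\varphi k=k=\psi k$, then $\varphi\psi=\psi\varphi$.

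To see this, fix $x\in X$ and write $\varphi(x)=ax$ and $\psi(x)=xb$ with $a,b\in\ker p$. Then
$$\varphi\psi(x)=(ax)b=a(xb)=\psi\varphi(x).$$

A faithful functor to groups that preserves finite limits would transfer this lemma to countable loops. We show that the lemma fails there.

Let $G$ be the symmetric group on three letters. On $X=G\times\{0,1\}$ define
$$\begin{aligned}
(g,0)(h,0)&=(gh,0),&\qquad(g,0)(h,1)&=(hg,1),\\
(g,1)(h,0)&=(gh,1),&(g,1)(h,1)&=(g^{-1}h,0).
\end{aligned}$$
All translations are bijective and $(1,0)$ is a unit, so $X$ is a loop. The second coordinate defines a homomorphism $p\colon X\to\mathbb Z/2$.

For $a\in G$, put $\varphi_a(g,0)=(g,0)$ and $\varphi_a(g,1)=(ag,1)$. The four formulas show that $\varphi_a$ is an automorphism. It fixes $\ker p$ pointwise and satisfies $p\varphi_a=p$. But $\varphi_a\varphi_b=\varphi_{ab}$, so these automorphisms do not all commute. ∎

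## References

1. J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
2. J. Adámek, J. Rosický, E. M. Vitale, *Algebraic Theories*, Cambridge University Press, 2011.
3. M. Barr, Exact categories, in *Lecture Notes in Math.* 236, Springer, 1971, 1–120.
4. M. Barr, Representation of categories, *J. Pure Appl. Algebra* 41 (1986), 113–137.
5. M. Barr, On categories with effective unions, in *Lecture Notes in Math.* 1348, Springer, 1988.
6. F. Borceux, D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
7. F. Borceux, M. C. Pedicchio, Left exact presheaves on a small pretopos, *J. Pure Appl. Algebra* 135 (1999), 9–22.
8. D. Bourn, G. Janelidze, Characterization of protomodular varieties of universal algebras, *Theory Appl. Categ.* 11 (2003), 143–147.
9. A. Carboni, G. M. Kelly, M. C. Pedicchio, Some remarks on Maltsev and Goursat categories, *Appl. Categ. Structures* 1 (1993), 385–421.
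10. A. Carboni, E. M. Vitale, Regular and exact completions, *J. Pure Appl. Algebra* 125 (1998).
11. A. S. Cigoli, J. R. A. Gray, T. Van der Linden, Algebraically coherent categories, *Theory Appl. Categ.* 30 (2015).
12. M. Gran, S. Lack, Semi-localizations of semi-abelian categories, *J. Algebra* 454 (2016). Numbering as in arXiv:1405.1092.
13. P.-A. Jacqmin, An embedding theorem for regular Mal'tsev categories, *J. Pure Appl. Algebra* 222 (2018). arXiv:1710.03198.
14. P.-A. Jacqmin, Embedding theorems for Janelidze's matrix conditions, *J. Pure Appl. Algebra* 224 (2020).
15. P.-A. Jacqmin, Z. Janelidze, On stability of exactness properties under the pro-completion, *Adv. Math.* 377 (2021), 107484.
16. G. Janelidze, Ideally exact categories, arXiv preprint, August 2023.
17. G. Janelidze, L. Márki, W. Tholen, Semi-abelian categories, *J. Pure Appl. Algebra* 168 (2002), 367–386.
18. S. Lubkin, Imbedding of abelian categories, *Trans. Amer. Math. Soc.* 97 (1960).
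19. B. Mitchell, The full imbedding theorem, *Amer. J. Math.* 86 (1964).
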